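\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\wg}{\widetilde{\mathfrak g}}
\newcommand{\wh}{\widetilde{\mathfrak h}}
\newcommand{\wI}{\widetilde I}
\newcommand{\lgu}{{}^L\mathfrak g^{(1)}}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

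\title[Bethe Ansatz by counting roots]{Bethe Ansatz for affine Lie algebra--valued connections.\\ A uniform proof by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masoero, Raimondo and Valeri proved that the generalized spectral determinants of a connection with values in the Langlands dual of $\mf g^{(1)}$ satisfy the $\mf g$-Bethe Ansatz equations. For non simply-laced $\mf g$ their proof rests on the spectrum of the cyclic element, which they study by separate matrix computations in types $B_n$, $C_n$, $F_4$ and $G_2$. We replace these computations by a double count of roots, which works in all types and uses neither matrices nor Coxeter elements. We then give a self-contained derivation of the $\Psi$-system, the $Q\widetilde Q$-system and the Bethe Ansatz.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

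The ODE/IM correspondence, discovered in \cite{DT,BLZ}, produces solutions of Bethe Ansatz equations from linear differential equations. For a simple Lie algebra $\mf g$ of rank $n$, with symmetrized Cartan matrix $\overline C$, the unknowns are entire functions $Q^{(1)},\dots,Q^{(n)}$, and the equations require that
\begin{equation}\label{eq:bethe}
\prod_{j=1}^n\Omega^{\overline C_{ij}\beta_j}\,
\frac{Q^{(j)}(\Omega^{\overline C_{ij}/2}E^*)}{Q^{(j)}(\Omega^{-\overline C_{ij}/2}E^*)}=-1
\end{equation}
at the zeros $E^*$ of $Q^{(i)}$. Feigin and Frenkel \cite{FF} proposed that the differential equation should come from the Langlands dual $\lgu$ of the affine algebra $\mf g^{(1)}$. For the ground state the connection is
\begin{equation}\label{eq:L}
\mathcal L(x,E)=\partial_x+\frac{\ell}{x}+e+p(x,E)\,e_0,\qquad p(x,E)=x^{Mh^\vee}-E .
\end{equation}
Here $e_0,\dots,e_n$ are the positive Chevalley generators of $\lgu$, $e=e_1+\dots+e_n$, $\ell$ is a Cartan element, $M>0$, and $h^\vee$ is the dual Coxeter number of $\mf g$.

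Building on \cite{DDMST,Sun}, Masoero, Raimondo and Valeri derived \eqref{eq:bethe} from \eqref{eq:L}, for simply-laced $\mf g$ in \cite{MRV1} and in general in \cite{MRV2}. They pass through the $\Psi$-system, a set of quadratic relations among the subdominant solutions in $n$ representations $V^{(i)}$. The hard step is algebraic \cite[Theorem 4.7]{MRV2}. One must show that the cyclic element $\Lambda=e+e_0$ has a maximal eigenvalue in each $V^{(i)}$, and that the eigenvectors satisfy an algebraic form of the $\Psi$-system.

For simply-laced $\mf g$ this is done in \cite{MRV1} with Kostant's theory of the Coxeter element \cite{Kos}; see also \cite{ESV}. The other types are treated one at a time in \cite[Section 5]{MRV2}. Types $B_n$ and $C_n$ use explicit eigenvectors, Vandermonde determinants and, for $C_n$, products of spin representations. Types $G_2$ and $F_4$ use characteristic polynomials of matrices of size $8$, $27$ and $78$, and part of the verification is left to the reader. The later paper \cite{MR} builds on these results. Recently Zeitlin \cite{Z} derived the simply-laced $Q\widetilde Q$-system from $q$-opers and the Steinberg section, and announced a twisted version. Its full proofs are deferred to a companion paper, which we have not seen.

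\medskip

In this paper we prove the algebraic step for all types at once. Write $\lgu=\wg^{(r)}$, with $\wg$ simply-laced, and let the spectrum of $\Lambda$ make one full turn in the complex plane. In the $i$-th fundamental representation of $\wg$, two eigenvalues tie for the largest real part exactly when the $i$-th simple root, in the chamber of the moment, is purely imaginary. The symmetries of $\Lambda$ force at least $nrh^\vee$ ties in total. But $\wg$ has only $nrh^\vee$ roots, and this leaves room for nothing else. Hence the ties at each vertex are evenly spaced, and ties at adjacent vertices never happen together. Complex conjugation then locates the ties, and at a tie the algebraic $\Psi$-system is a conjugate of the relation between highest weight vectors that defines it.

The count is modelled on Steinberg's count of reflecting hyperplanes along the Coxeter plane \cite{St}, read backwards: there the order of the walls gives the number of roots, and here the number of roots gives the order of the walls. Guest and Ho \cite{GH} identified the rays of the Coxeter plane with Stokes directions. The twisted Coxeter elements behind our picture are due to Springer \cite{Spr}, and wall crossing along eigenspaces of twisted elements appears in \cite{HN}. None of these results is used below. We assume only the standard theory of simple Lie algebras, their representations and their twisted loop algebras, as recalled in Section \ref{sec:lie}.

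\medskip

Section \ref{sec:lie} fixes the notation and Section \ref{sec:ode} constructs the subdominant solutions. In Section \ref{sec:psi} we state the algebraic result, Theorem \ref{thm:spec}, and deduce the $\Psi$-system. Section \ref{sec:proof} contains the new argument. In Section \ref{sec:Q} we obtain the Bethe Ansatz, Theorem \ref{thm:bethe}. Sections \ref{sec:ode}, \ref{sec:psi} and \ref{sec:Q} follow the method of \cite{MRV1,MRV2}, and are written out so that no result of those papers is needed.

\subsection*{Parameters and comparison of statements}
We set
\[
\gamma=\ee^{\frac{2\pi\ii}{h^\vee}},\qquad
\omega=\ee^{\frac{2\pi\ii}{h^\vee(M+1)}},\qquad
\Omega=\ee^{\frac{2\pi\ii M}{M+1}}=\omega^{Mh^\vee},
\]
and define powers of these numbers by the displayed exponents. Theorems \ref{thm:spec} and \ref{thm:psi}, Proposition \ref{prop:QQ} and Theorem \ref{thm:bethe} correspond to Theorems 4.7 and 4.8, Proposition 6.3 and Theorem 6.5 of the arXiv version of \cite{MRV2}. Our hypothesis on $\ell$ is weaker, and we treat all the Weyl translates of \cite[Section 6.1]{MRV2} together. Two corrections to the statements printed there are necessary. The phases $\beta_j$ have the opposite sign. Moreover, if $\frac{M+1}{Mh^\vee}$ is an integer then the $\Psi$-system acquires a scalar factor; for the Bethe Ansatz this affects only the case $\mf g=\mf{sl}_2$, $M=1$, where the statement is false. See Remarks \ref{rem:log} and \ref{rem:sign}.

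\section{Twisted loop algebras and their representations}\label{sec:lie}

\subsection{Diagram automorphisms}
We have $\lgu=\wg^{(r)}$, where $\wg$ is a simply-laced simple Lie algebra with a diagram automorphism $\sigma$ of order $r$, as in Table \ref{table}. Let $\wh$ be the Cartan subalgebra of $\wg$ and $\Delta$ its set of roots. Let $\wI$ be the set of vertices of its Dynkin diagram, and write $i\sim j$ for adjacent vertices. We number the vertices as in \cite{MRV2}: $A_m$ is the chain $1,\dots,m$; $D_m$ is the chain $1,\dots,m-1$ with $m\sim m-2$; and $E_6$ is the chain $1,2,3,5,6$ with $4\sim3$. For $i\in\wI$ let $\langle i\rangle$ be the size of its $\sigma$-orbit, and put
\[
D_i=\langle i\rangle/r\in\{1,1/r\},\qquad d_i=D_i/2 .
\]

\begin{table}[ht]
\caption{The data attached to $\mf g$.}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\mf g$&$\wg$&$\sigma$&$r$&$h^\vee$&$|\Delta|$&$D_1,\dots,D_n$\\ \hline\hline
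$ADE$&$\mf g$&id&$1$&$h^\vee$&$nh^\vee$&$1,\dots,1$\\ \hline
$B_n$&$A_{2n-1}$&$i\mapsto 2n-i$&$2$&$2n-1$&$2n(2n-1)$&$1,\dots,1,\frac12$\\ \hline
$C_n$&$D_{n+1}$&$(n\ \ n{+}1)$&$2$&$n+1$&$2n(n+1)$&$\frac12,\dots,\frac12,1$\\ \hline
$F_4$&$E_6$&$(1\,6)(2\,5)$&$2$&$9$&$72$&$1,1,\frac12,\frac12$\\ \hline
$G_2$&$D_4$&$(1\,3\,4)$&$3$&$4$&$24$&$1,\frac13$\\ \hline
\end{tabular}
\end{table}

The set $I=\{1,\dots,n\}\subset\wI$ meets every orbit once. For $i,j\in I$ let $B_{ij}$ be the number of neighbours of $i$ in the orbit of $j$. Then $C_{ij}=2\delta_{ij}-B_{ij}$ is the Cartan matrix of $\mf g$, and $\overline C_{ij}=D_iC_{ij}$. We use the following facts, which can be read from the table.
\begin{enumerate}[(F1)]
\item $|\Delta|=nrh^\vee$.
\item Let $i,j\in I$. If $i\not\sim j$ then $B_{ij}=0$. If $i\sim j$, then $B_{ij}=1$ when $D_i\ge D_j$, and $B_{ij}=r$ when $D_i<D_j$.
\item There is $i_0\in I$ with $D_{i_0}=1$ from which every vertex of $I$ is reached by a path in $I$ along which $D_i$ does not increase.
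\item There is a diagram automorphism $\tau$ fixing $I$ pointwise, with $\tau^2=1$ and $\tau\sigma\tau=\sigma^{-1}$. It is the identity for $r\le2$, and $(3\,4)$ for $r=3$.
\end{enumerate}

\subsection{Fundamental representations}
For $i\in\wI$ let $\widetilde e_i,\widetilde h_i,\widetilde f_i$ be the Chevalley generators of $\wg$, $\alpha_i$ the simple roots and $\omega_i$ the fundamental weights. Let $L_i$ be the irreducible representation of highest weight $\omega_i$, with highest weight vector $v_i$. We have $\widetilde f_jv_i=0$ unless $j=i$, and $\widetilde f_j\widetilde f_iv_i=0$ unless $j\sim i$. Therefore:
\begin{itemize}
\item[(W)] The weights $\omega_i$ and $\omega_i-\alpha_i$ of $L_i$ have multiplicity one. Every other weight is $\le\omega_i-\alpha_i-\alpha_j$ for some $j\sim i$.
\end{itemize}
The vectors $\widetilde f_iv_i\wedge v_i$ and $\bigotimes_{j\sim i}v_j$ are killed by all the $\widetilde e_j$ and have the same weight $2\omega_i-\alpha_i$. By complete reducibility there is a morphism
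\begin{equation}\label{eq:mtilde}
\widetilde m_i:\textstyle\bigwedge^2L_i\to\bigotimes_{j\sim i}L_j,\qquad
\widetilde m_i(\widetilde f_iv_i\wedge v_i)=\bigotimes_{j\sim i}v_j ,
\end{equation}
which vanishes on the other irreducible summands. Here $j$ runs over $\wI$.

The permutation $\sigma$ acts on $\wg$ by permuting the Chevalley generators. It also defines linear isomorphisms $\sigma:L_i\to L_{\sigma(i)}$, by $\sigma(v_i)=v_{\sigma(i)}$ and $\sigma(Yv)=\sigma(Y)\sigma(v)$.

\subsection{Evaluation representations}
We recall the loop realization \cite[\S8.3]{Kac}. Let $\wg_m$ be the eigenspace of $\sigma$ with eigenvalue $\ee^{2\pi\ii m/r}$. The algebra $\lgu$ is a central extension of $\bigoplus_{m\in\mb Z}\wg_m\otimes t^m$. The algebra $\wg_0$ is simple, with Cartan subalgebra $\wh_0=\wh\cap\wg_0$. Its Chevalley generators $e_i,h_i,f_i$, $i\in I$, are the orbit sums of those of $\wg$. The $\wg_0$-module $\wg_1$ is irreducible, and $e_0=a\otimes t$, where $a\in\wg_1$ is a lowest weight vector. To \emph{normalize} $\Lambda$ means to choose $a$, which is unique up to a scalar. The element $h\in\wh_0$ with $\alpha_i(h)=1$ for all $i$ satisfies
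\begin{equation}\label{eq:h}
[h,e]=e,\qquad [h,a]=(1-h^\vee)\,a .
\end{equation}

By a \emph{module} we mean a finite dimensional representation of the loop algebra. If $V$ is a module, $V_k$ is its twist by $t\mapsto\ee^{2\pi\ii k}t$. A representation of $\wg$ is made into a module by setting $t=1$. Since $\sigma$ multiplies $\wg_m$ by $\ee^{2\pi\ii m/r}$, the maps
\begin{equation}\label{eq:R}
\sigma:(L_i)_k\to(L_{\sigma(i)})_{k+1/r},\qquad
R_i=\sigma^{\langle i\rangle}:(L_i)_k\to(L_i)_{k+D_i}
\end{equation}
are isomorphisms of modules for all $i\in\wI$.

\subsection{The cyclic element}
The element $\Lambda=e+e_0$ acts on $(L_i)_k$ as $\Lambda(k)=e+\ee^{2\pi\ii k}a\in\wg$. By \eqref{eq:h},
\begin{equation}\label{eq:rot}
\Lambda(k)=\gamma^k\,\gamma^{-k\ad h}\Lambda(0),\qquad k\in\mb C .
\end{equation}
In the same way, if $\Lambda\psi=\lambda\psi$ in a module $V$, then $\psi_k=\gamma^{-kh}\psi$ satisfies $\Lambda\psi_k=\gamma^k\lambda\psi_k$ in $V_k$. The next lemma is classical, and the argument goes back to \cite{Kos}.

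\begin{lemma}\label{lem:rs}
The elements $\Lambda(k)$ of $\wg$ are regular and semisimple.
\end{lemma}

\begin{proof}
By \eqref{eq:rot}, the elements $e+\zeta a$ with $\zeta\ne0$ are conjugate to one another up to non-zero scalars. The principal nilpotent $e$ is regular, and regularity is an open condition, so they are all regular. It remains to find one which is semisimple.

Let $*$ be the antilinear anti-automorphism of $\wg$ exchanging $\widetilde e_i$ and $\widetilde f_i$, and let $\kappa$ be the Killing form. The Hermitian form $\kappa(Y,Y'^*)$ is positive definite, and $\ad Y^*$ is the adjoint of $\ad Y$. Let $-\vartheta$ be the weight of $a$. Then $[a,a^*]\in\wh_0$, and $\kappa(H,[a,a^*])=-\vartheta(H)\kappa(a,a^*)$ for $H\in\wh_0$. The non-zero dominant weight $\vartheta$ is a combination of the simple roots of $\wg_0$ with positive coefficients. Hence $[a,a^*]=-\sum_{i\in I}c_i^2h_i$ with all $c_i>0$. As $[f_i,a]=0=[e_i,a^*]$, the element $Y=a+\sum_ic_ie_i$ commutes with $Y^*$, so it is semisimple. It is conjugate under $\exp\wh_0$ to some $e+\zeta a$ with $\zeta\neq0$.
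\end{proof}

\section{The connection and its subdominant solutions}\label{sec:ode}

Given a module $V$, we consider the $V$-valued solutions of
\begin{equation}\label{eq:ode}
\mathcal L(x,E)\Psi(x,E)=0
\end{equation}
on the universal cover of $\mb C^*$, where $\ell\in\wh_0$. If $\Psi$ solves \eqref{eq:ode} in $V$ for all $E$, then by \eqref{eq:h} the function
\begin{equation}\label{eq:Psik}
\Psi_k(x,E)=\omega^{-kh}\Psi(\omega^kx,\Omega^kE)
\end{equation}
solves it in $V_k$.

\begin{definition}
We count eigenvalues with algebraic multiplicity. An eigenvalue is \emph{leading} if no eigenvalue has larger real part. It is \emph{maximal} if it is real and it is the only leading eigenvalue.
\end{definition}

Let $s=\lfloor\frac{M+1}{Mh^\vee}\rfloor$, and truncate the expansion of $p^{1/h^\vee}$ at infinity to
\[
q(x,E)=\sum_{j=0}^s\binom{1/h^\vee}{j}(-E)^jx^{M-jMh^\vee}.
\]
Let $S(x,E)$ be the termwise primitive of $q$, with no constant term, the primitive of $x^{-1}$ being $\log x$.

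\begin{theorem}\label{thm:asym}
Suppose that $\Lambda$ has a maximal eigenvalue $\lambda$ in $V$, with eigenvector $\psi$. For each $E$, exactly one solution of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:asym}
\Psi(x,E)=\ee^{-\lambda S}q^{-h}\big(\psi+o(1)\big)
\end{equation}
as $x\to+\infty$. This solution is entire in $E$, and \eqref{eq:asym} holds as $x\to\infty$ in the closed sector $|\arg x|\le\frac{\pi}{2(M+1)}$.
\end{theorem}

\begin{proof}
We restrict $E$ to a disc, on which all estimates are uniform. For small $\delta>0$, both $p^{1/h^\vee}-q$ and $q'/q-M/x$ are $O(x^{-1-\delta})$. So \eqref{eq:h} gives
\[
q^{h}\mathcal L\,q^{-h}=\partial_x+q\Lambda+\frac{\ell-Mh}{x}+O(x^{-1-\delta}).
\]
Since $[\Lambda,f_i]=h_i$, some linear combination $N$ of the $f_i$ satisfies $[\Lambda,N]=\ell-Mh$. A further conjugation by $1-N/(xq)$ then removes the term in $1/x$. Put
\[
\Psi=\ee^{-\lambda S}q^{-h}\Big(1-\frac{N}{xq}\Big)u,\qquad z=\frac{x^{M+1}}{M+1}.
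\]
The sector becomes $\Re z\ge0$, and \eqref{eq:ode} becomes
\begin{equation}\label{eq:u}
\frac{du}{dz}+\frac{dS}{dz}(\Lambda-\lambda)u+K(z)u=0,\qquad
\frac{dS}{dz}\to1,\quad K(z)=O\big(z^{-1-\frac{\delta}{M+1}}\big).
\end{equation}

Let $\Sigma=\{\Re z\ge0,\ |z|\ge\rho\}$, and regard $S$ as a function of $z$. For $z\in\Sigma$ and $y\ge0$, the difference $S(z+y)-S(z)$ lies in a sector around the positive axis, which is as thin as we like if $\rho$ is large. Since $\lambda$ is maximal, the operators
\[
U(z,y)=\exp\big((S(z+y)-S(z))(\Lambda-\lambda)\big)
\]
are then uniformly bounded. They also fix $\psi$. Consider the equation
\begin{equation}\label{eq:volterra}
u(z)=\psi+\int_0^\infty U(z,y)K(z+y)u(z+y)\,dy .
\end{equation}
On $\Sigma$ we have $\int_0^\infty\|K(z+y)\|\,dy=O(|z|^{-\delta/(M+1)})$. For large $\rho$ the right-hand side of \eqref{eq:volterra} is therefore a contraction on the bounded continuous functions of $(z,E)$ which are holomorphic in the interior. Its fixed point tends to $\psi$, and differentiation shows that it solves \eqref{eq:u}. The corresponding $\Psi$ extends to the universal cover because \eqref{eq:ode} is linear.

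Conversely, let $u$ solve \eqref{eq:u} and tend to $\psi$ along the positive axis. Then $\partial_y\big(U(z,y)u(z+y)\big)=-U(z,y)K(z+y)u(z+y)$, and $U(z,y)u(z+y)\to\psi$ as $y\to\infty$. So $u$ satisfies \eqref{eq:volterra} on $[\rho,\infty)$, where the bounded solution is unique. In particular, the solutions built on different discs agree, and $\Psi$ is entire in $E$.
\end{proof}

Under rotation we have
\[
q(\omega^kx,\Omega^kE)=\omega^{kM}q(x,E),\qquad S(\omega^kx,\Omega^kE)=\gamma^k\big(S(x,E)+k\,b(E)\big),
\]
where $b(E)$ is $\frac{2\pi\ii}{h^\vee(M+1)}$ times the coefficient of $x^{-1}$ in $q$. Thus $b=0$ unless $\frac{M+1}{Mh^\vee}\in\mb Z$. For $-\frac12\le k\le\frac12$ the ray $\omega^k\mb R_+$ lies in the sector of Theorem \ref{thm:asym}, because $h^\vee\ge2$. For these $k$ we obtain
\begin{equation}\label{eq:asymk}
\Psi_k(x,E)=\ee^{-\gamma^k\lambda(S+kb)}q^{-h}\big(\psi_k+o(1)\big),\qquad x\to+\infty .
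\end{equation}

\section{The \texorpdfstring{$\Psi$}{Psi}-system}\label{sec:psi}

Fix real numbers $k_i$, $i\in I$, such that
\begin{equation}\label{eq:k}
k_j\equiv k_i+d_i\pmod{D_j}\qquad\text{whenever } i,j\in I,\ i\sim j,\ D_i\ge D_j .
\end{equation}
The values chosen in \cite{MRV2} have this property. With $\epsilon_i\in\{0,1\}$ the parity of the distance from $i$ to the vertex $1$, they are as follows. In types $ADE$, $B_n$ and $G_2$, $k_i=\epsilon_i/2$. In type $C_n$, $k_i=\epsilon_i/4$ for $i<n$ and $k_n=(3\epsilon_n-1)/4$. In type $F_4$ they are $0,\frac12,0,\frac14$. For $i\in I$ define
\[
J_i=\Big\{\Big(j,\frac{B_{ij}-1-2l}{2r}\Big)\ \Big|\ j\in I,\ l=0,\dots,B_{ij}-1\Big\},
\]
\[
V^{(i)}=(L_i)_{k_i},\qquad T^{(i)}=\bigotimes_{(j,c)\in J_i}V^{(j)}_c .
\]

\begin{lemma}\label{lem:xi}
There is an isomorphism of modules $\xi_i:\bigotimes_{j\sim i}(L_j)_{k_i+d_i}\to T^{(i)}$ which sends $\bigotimes_{j\sim i}v_j$ to $\bigotimes_{(j,c)\in J_i}v_j$.
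\end{lemma}

\begin{proof}
For $(j,c)\in J_i$ put $m=r(k_j+c-k_i-d_i)$. We use (F2) and \eqref{eq:k}. If $D_i\ge D_j$, then $c=0$ and $m\in\langle j\rangle\mb Z$. If $D_i<D_j$, then $m=r(k_j+\frac12-k_i)-1-l$, which runs through $r$ consecutive integers. So, as $(j,c)$ runs over $J_i$, the vertex $\sigma^{-m}(j)$ runs once over the neighbours of $i$ in $\wI$. By \eqref{eq:R}, $\sigma^m$ maps $(L_{\sigma^{-m}(j)})_{k_i+d_i}$ isomorphically to $V^{(j)}_c$. Take the tensor product of these maps.
\end{proof}

Composing with \eqref{eq:mtilde}, we get the morphism of modules
\[
m_i=\xi_i\circ\widetilde m_i:\ \textstyle\bigwedge^2V^{(i)}_{d_i}\to T^{(i)} .
\]

\begin{theorem}\label{thm:spec}
There is a normalization of $\Lambda$ for which the following statements hold for all $i\in I$.
\begin{enumerate}[i)]
\item In $V^{(i)}$, $\Lambda$ has a maximal eigenvalue $\lambda^{(i)}>0$, with eigenvector $\psi^{(i)}$, and $\lambda^{(1)}=1$.
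\item The number $\mu_i=(\gamma^{-d_i}+\gamma^{d_i})\lambda^{(i)}$ equals $\sum_{(j,c)\in J_i}\gamma^c\lambda^{(j)}$.
\item In $T^{(i)}$, $\mu_i$ is a maximal eigenvalue of $\Lambda$, with eigenvector $\psi^{(i)}_\otimes=\bigotimes_{(j,c)\in J_i}\psi^{(j)}_c$.
\item In $\bigwedge^2V^{(i)}_{d_i}$, $\mu_i$ is a maximal eigenvalue of $\Lambda$, with eigenvector $\psi^{(i)}_\wedge=R_i\psi^{(i)}_{-d_i}\wedge\psi^{(i)}_{d_i}$.
\item The vectors $\psi^{(j)}$ can be scaled so that $m_i(\psi^{(i)}_\wedge)=\psi^{(i)}_\otimes$ for all $i$.
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec:proof}. Let $\Psi^{(i)}$ be the solution in $V^{(i)}$ which Theorem \ref{thm:asym} attaches to $\psi^{(i)}$, scaled as in v).

\begin{theorem}\label{thm:psi}
If $\frac{M+1}{Mh^\vee}\notin\mb Z$, then for every $i\in I$
\begin{equation}\label{eq:psi}
m_i\big(R_i\Psi^{(i)}_{-d_i}\wedge\Psi^{(i)}_{d_i}\big)=\bigotimes_{(j,c)\in J_i}\Psi^{(j)}_c .
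\end{equation}
For arbitrary $M>0$ the identity holds with the right-hand side multiplied by $\ee^{\nu_ib(E)}$, where $\nu_i=\sum_{(j,c)\in J_i}c\,\gamma^c\lambda^{(j)}-d_i(\gamma^{d_i}-\gamma^{-d_i})\lambda^{(i)}$.
\end{theorem}

\begin{proof}
Both sides solve \eqref{eq:ode} in $T^{(i)}$. By \eqref{eq:asymk} and Theorem \ref{thm:spec} ii) and v), each side is a constant times $\ee^{-\mu_iS}q^{-h}(\psi^{(i)}_\otimes+o(1))$ as $x\to+\infty$. The left constant is $\ee^{\nu_ib(E)}$ times the right one. By Theorem \ref{thm:spec} iii), the uniqueness in Theorem \ref{thm:asym} applies.
\end{proof}

\begin{remark}\label{rem:log}
If $D_i=1$, then all the shifts $c$ vanish and $\nu_i\ne0$. So the factor $\ee^{\nu_ib(E)}$, which does not appear in \cite{MRV2}, cannot be dropped when $S$ contains a logarithm.
\end{remark}

\section{Proof of Theorem \ref{thm:spec}}\label{sec:proof}

For $i\in\wI$ we introduce the set of \emph{ties}
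\[
Z_i=\{k\in\mb R\mid \Lambda(k)\text{ has more than one leading eigenvalue in }L_i\}.
\]
Let $G$ be the simply connected group of $\wg$. By Lemma \ref{lem:rs}, for each real $k$ we can write $\Lambda(k)=\Ad(g_k)X_k$, where $g_k\in G$, $X_k\in\wh$, and no root vanishes on $X_k$. Using the Weyl group, we arrange that $\Re\alpha_j(X_k)\ge0$ for all $j\in\wI$. The eigenvalues of $\Lambda(k)$ in $L_i$ are the values of the weights at $X_k$. By (W), $g_kv_i$ is an eigenvector with leading eigenvalue, and
\begin{equation}\label{eq:wall}
k\in Z_i\iff\Re\alpha_i(X_k)=0 .
\end{equation}

\subsection{Counting the ties}

\begin{proposition}\label{prop:count}
Each $Z_i$ is a single coset of $D_i\mb Z$. If $i\sim j$, then $Z_i\cap Z_j=\emptyset$.
\end{proposition}

\begin{proof}
The spectrum of $\Lambda(0)$ in $L_i$ contains at least two points, since $\alpha_i(X_0)\ne0$. Its convex hull is thus a polygon or a segment, and some rotation makes one of its sides vertical and rightmost. By \eqref{eq:rot}, $Z_i$ is not empty. By \eqref{eq:R}, $Z_i+D_i=Z_i$. Hence $Z_i$ has at least $h^\vee/D_i$ points in $[0,h^\vee)$.

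We now count the pairs
\[
(k,\alpha)\in[0,h^\vee)\times\Delta\qquad\text{with}\qquad\Re\alpha(X_k)=0 .
\]
The numbers $\alpha(X_k)$ are the non-zero eigenvalues of $\ad\Lambda(k)$, so up to order they are the numbers $\gamma^k\alpha(X_0)$. As $k$ runs over $[0,h^\vee)$, each of these turns once around the origin and meets the imaginary axis twice. By (F1), the number of pairs is exactly $2|\Delta|=2nrh^\vee$.

On the other hand, \eqref{eq:wall} provides the pairs $(k,\pm\alpha_i)$ with $k\in Z_i\cap[0,h^\vee)$. Since $\wI$ has $n$ orbits, their number is at least
\[
2\sum_{i\in\wI}\frac{h^\vee}{D_i}=2rh^\vee\sum_{i\in\wI}\frac1{\langle i\rangle}=2nrh^\vee .
\]
So equality holds. Each $Z_i$ is a single coset, and there are no other pairs. If $i\sim j$ and $Z_i$ met $Z_j$, they would meet at some $k\in[0,h^\vee)$, and $(k,\alpha_i+\alpha_j)$ would be another pair.
\end{proof}

\begin{example}
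For $\mf g=G_2$ we have $\wg=D_4$. The convex hull of the spectrum is a square in each of the three $8$-dimensional representations, and a dodecagon in the adjoint representation. The $3\cdot4+12$ sides account for the $24$ roots.
\end{example}

\subsection{Locating the ties}

\begin{lemma}\label{lem:locate}
There is a normalization of $\Lambda$ for which $Z_i=k_i+d_i+D_i\mb Z$ for all $i\in I$.
\end{lemma}

\begin{proof}
Let $Y\mapsto\overline Y$ be the antilinear involution of $\wg$ which permutes the Chevalley generators by $\tau$. By (F4) it fixes the $e_i$ and $f_i$, $i\in I$, and satisfies $\sigma(\overline Y)=\overline{\sigma^{-1}(Y)}$. It therefore preserves $\wg_1$ and its lowest weight line. We scale $a$ so that $\overline a=a$, and then $\overline{\Lambda(k)}=\Lambda(-k)$ for real $k$. Let $i\in I$. Since $\tau(i)=i$, there is an antilinear bijection of $L_i$ with $\overline{v_i}=v_i$ and $\overline{Yv}=\overline Y\overline v$. The spectra of $\Lambda(k)$ and $\Lambda(-k)$ in $L_i$ are thus complex conjugate, so $Z_i=-Z_i$. As $Z_i$ is a coset of $2d_i\mb Z$, it is contained in $d_i\mb Z$.

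Write $Z_i=k_i'+d_i+D_i\mb Z$. Let $i\sim j$ be vertices of $I$ with $D_i\ge D_j$. Then
\[
Z_i\subset d_i\mb Z\subset d_j\mb Z=Z_j\cup(Z_j+d_j).
\]
Since $Z_i$ does not meet $Z_j$, it lies in $Z_j+d_j=k'_j+D_j\mb Z$. In other words, the $k'_i$ satisfy \eqref{eq:k}. Multiplying $a$ by a phase translates all the $k_i'$ by the same amount, so we may assume that $k'_{i_0}=k_{i_0}$. Following the paths in (F3), we get $k'_j\equiv k_j\pmod{D_j}$ for every $j\in I$.
\end{proof}

\subsection{End of the proof}
We normalize $\Lambda$ as in Lemma \ref{lem:locate} and fix $i\in I$.

\medskip\noindent\emph{The module $V^{(i)}$.}
The spectrum of $\Lambda$ in $V^{(i)}_c$ is $\gamma^c$ times its spectrum in $V^{(i)}$, and there is no tie for $-d_i<c<d_i$. By continuity, one simple eigenvalue $\lambda^{(i)}$ in $V^{(i)}$ has the following property:
\begin{equation}\label{eq:lead}
\gamma^c\lambda^{(i)}\text{ is leading in }V^{(i)}_c\text{ if }|c|\le d_i,\text{ and is the only leading one if }|c|<d_i .
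\end{equation}
The modules $V^{(i)}_{\pm d_i}$ are isomorphic, so $\Re(\gamma^{d_i}\lambda^{(i)})=\Re(\gamma^{-d_i}\lambda^{(i)})$. Since $\gamma^{d_i}$ is not real, $\lambda^{(i)}$ is real, and hence maximal. It is positive because $\Lambda$ has trace zero. By \eqref{eq:rot}, multiplying $a$ by $\zeta>0$ multiplies all spectra by $\zeta^{1/h^\vee}$. This does not move the ties, and it lets us take $\lambda^{(1)}=1$. We have proved i).

\medskip\noindent\emph{The tensor product.}
Every $(j,c)\in J_i$ satisfies $|c|<d_j$. Indeed, by (F2), either $c=0$, or $d_j=\frac12$ and $|c|\le\frac{r-1}{2r}$. By \eqref{eq:lead}, the only leading eigenvalue in $T^{(i)}$ is $\sum_{(j,c)\in J_i}\gamma^c\lambda^{(j)}$, with eigenvector $\psi^{(i)}_\otimes$. As $\mu_i$ is real, iii) will follow from ii).

\medskip\noindent\emph{The exterior square.}
Put $k=k_i+d_i\in Z_i$. By \eqref{eq:wall} and Proposition \ref{prop:count}, $\Re\alpha_i(X_k)=0$, while $\Re\alpha_j(X_k)>0$ for all $j\sim i$. By (W), $\Lambda$ has exactly two leading eigenvalues in $V^{(i)}_{d_i}$, with eigenvectors $g_kv_i$ and $g_k\widetilde f_iv_i$. By \eqref{eq:lead}, the vectors $R_i\psi^{(i)}_{-d_i}$ and $\psi^{(i)}_{d_i}$ are eigenvectors for the two distinct leading eigenvalues $\gamma^{-d_i}\lambda^{(i)}$ and $\gamma^{d_i}\lambda^{(i)}$. This proves iv). It also shows that $\psi^{(i)}_\wedge$ is a non-zero multiple of $g_k(\widetilde f_iv_i\wedge v_i)$.

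\medskip\noindent\emph{The morphism.}
The map $\widetilde m_i$ commutes with $g_k$. Hence $m_i(\psi^{(i)}_\wedge)$ is a non-zero multiple of $\xi_i\big(\bigotimes_{j\sim i}g_kv_j\big)$. Each $g_kv_j$ is an eigenvector with leading eigenvalue, so $m_i(\psi^{(i)}_\wedge)$ is an eigenvector with leading eigenvalue in $T^{(i)}$. That eigenvalue is $\mu_i$, because $m_i$ commutes with $\Lambda$. This proves ii) and iii), and gives $m_i(\psi^{(i)}_\wedge)=\ee^{y_i}\psi^{(i)}_\otimes$ for some $y_i\in\mb C$. Replacing each $\psi^{(j)}$ by $\ee^{t_j}\psi^{(j)}$ adds $\sum_jC_{ij}t_j$ to $y_i$. Since $C$ is invertible, we can make all the $y_i$ vanish, which proves v). \qed

\section{The \texorpdfstring{$Q\widetilde Q$}{QQ}-system and the Bethe Ansatz}\label{sec:Q}

As in \cite{MRV2}, we now assume that $Mh^\vee$ is a positive integer. Then $\frac{M+1}{Mh^\vee}=\frac1{h^\vee}+\frac1{Mh^\vee}$ is an integer only for $\mf g=\mf{sl}_2$ and $M=1$. We exclude this case, so \eqref{eq:psi} holds. We also assume that $\ell$ is \emph{non-resonant}: for each $i\in I$, no two eigenvalues of $\ell$ in $L_i$ differ by a non-zero integer.

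A matrix $P(x,E)x^{-\ell}$ solves \eqref{eq:ode} if and only if
\begin{equation}\label{eq:P}
xP'+[\ell,P]+x(e+pe_0)P=0 .
\end{equation}
For $P=\sum_{m\ge0}A_mx^m$, with $A_m=0$ for $m<0$, this reads
\begin{equation}\label{eq:rec}
(m+\ad\ell)A_m=-(e-Ee_0)A_{m-1}-e_0A_{m-1-Mh^\vee}.
\end{equation}
On the endomorphisms of $L_i$, the operator $m+\ad\ell$ is invertible for $m\ge1$, and its inverse has norm $O(1/m)$. So in $V^{(i)}_k$ there is a unique solution $P^{(i)}_k$ with $A_0=1$. For every $\rho>0$, the recursion shows that $\rho^m\|A_m\|$ is bounded, locally uniformly in $E$. Hence $P^{(i)}_k$ is entire in $x$ and $E$, and $P^{(i)}_kx^{-\ell}$ is a fundamental matrix. Uniqueness gives
\begin{equation}\label{eq:Pk}
P^{(i)}_k(x,E)=\omega^{-kh}P^{(i)}_0(\omega^kx,\Omega^kE)\,\omega^{kh},\qquad R_iP^{(i)}_{-d_i}=P^{(i)}_{d_i}R_i .
\end{equation}

\begin{lemma}\label{lem:P}
We have $m_i\circ\bigwedge^2P^{(i)}_{d_i}=\big(\bigotimes_{(j,c)\in J_i}P^{(j)}_c\big)\circ m_i$.
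\end{lemma}

\begin{proof}
The difference of the two sides solves \eqref{eq:P} with values in $\Hom\big(\bigwedge^2V^{(i)}_{d_i},T^{(i)}\big)$, and it vanishes at $x=0$. For small $\ell$, all the operators $m+\ad\ell$ with $m\ge1$ are invertible on this space, so the difference is zero. By \eqref{eq:rec}, its Taylor coefficients are rational functions of $\ell$, regular at every non-resonant $\ell$. So they vanish there too.
\end{proof}

As in \cite{ESV}, we collect the connection coefficients into a vector. Define the entire function $\mathbf Q^{(i)}:\mb C\to L_i$ by $\Psi^{(i)}=P^{(i)}_0x^{-\ell}\,\mathbf Q^{(i)}(E)$. By \eqref{eq:Psik} and \eqref{eq:Pk},
\[
\Psi^{(i)}_k=P^{(i)}_kx^{-\ell}\,\mathbf Q^{(i)}_k,\qquad\text{where}\quad
\mathbf Q^{(i)}_k(E)=\omega^{-k(\ell+h)}\mathbf Q^{(i)}(\Omega^kE).
\]
Using \eqref{eq:Pk} and Lemma \ref{lem:P}, we cancel the fundamental matrices in \eqref{eq:psi} and obtain
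\begin{equation}\label{eq:Qvec}
m_i\big(R_i\mathbf Q^{(i)}_{-d_i}\wedge\mathbf Q^{(i)}_{d_i}\big)=\bigotimes_{(j,c)\in J_i}\mathbf Q^{(j)}_c .
\end{equation}

From now on weights are restricted to $\wh_0$. Fix an element $w$ of the Weyl group of $\wg_0$, and a representative $\dot w$ in the subgroup of $G$ generated by $\exp\wg_0$. The vectors $v_i$ and $\widetilde f_iv_i$ span the two highest eigenspaces of $h$. Hence $\chi^{(i)}=\dot wv_i$ and $\varphi^{(i)}=\dot w\widetilde f_iv_i$ span the weight spaces of $L_i$ of weights $w(\omega_i)$ and $w(\omega_i-\alpha_i)$. The \emph{generalized spectral determinants} are the entire functions $Q^{(i)}$ and $\widetilde Q^{(i)}$ defined by
\[
\mathbf Q^{(i)}(E)=Q^{(i)}(E)\,\chi^{(i)}+\widetilde Q^{(i)}(E)\,\varphi^{(i)}+(\text{terms of other weights}).
\]
For generic $\ell$, the main choice in \cite{MRV2} is the element $w=w_\ell$ with $\Re w(\alpha_i)(\ell)>0$ for all $i$. Then $Q^{(i)}$ is the coefficient of the most singular term of $\Psi^{(i)}$ at $x=0$.

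\begin{proposition}\label{prop:QQ}
Let $i\in I$ and $\theta_i=w(\alpha_i)(\ell+h)$. Then
\begin{equation}\label{eq:QQ}
\begin{split}
\prod_{(j,c)\in J_i}Q^{(j)}(\Omega^cE)
={}&\omega^{-d_i\theta_i}Q^{(i)}(\Omega^{d_i}E)\,\widetilde Q^{(i)}(\Omega^{-d_i}E)\\
&-\omega^{d_i\theta_i}Q^{(i)}(\Omega^{-d_i}E)\,\widetilde Q^{(i)}(\Omega^{d_i}E).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The maps $R_i$ and $m_i$ commute with $\wh_0$ and with $\dot w$. So $R_i$ fixes $\chi^{(i)}$ and $\varphi^{(i)}$, and $m_i$ sends $\varphi^{(i)}\wedge\chi^{(i)}$ to $\bigotimes_{(j,c)\in J_i}\chi^{(j)}$. The last two vectors span the spaces of weight $w(2\omega_i-\alpha_i)$ in $\bigwedge^2L_i$ and in $T^{(i)}$. The component of \eqref{eq:Qvec} of this weight is \eqref{eq:QQ}. No power of $\omega$ remains in the product, because for each $j$ the shifts $c$ add up to zero.
\end{proof}

In \eqref{eq:bethe} the factors with $\overline C_{ij}=0$ are omitted. If a denominator vanishes, the identity is read with denominators cleared.

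\begin{theorem}\label{thm:bethe}
Let $Mh^\vee$ be a positive integer, with $(\mf g,M)\ne(\mf{sl}_2,1)$, and let $\ell$ be non-resonant. Let $E^*$ be a zero of $Q^{(i)}$ such that
\begin{equation}\label{eq:nonzero}
\prod_{(j,c)\in J_i}Q^{(j)}(\Omega^{c-d_i}E^*)\ne0 .
\end{equation}
Then the Bethe Ansatz equation \eqref{eq:bethe} holds, with $\beta_j=-\frac{1}{Mh^\vee}\,w(\omega_j)(\ell+h)$.
\end{theorem}

\begin{proof}
Let $F(E)$ be the left-hand side of \eqref{eq:QQ}. At $E=\Omega^{\pm d_i}E^*$ one term on the right vanishes, and
\[
F(\Omega^{\pm d_i}E^*)=\pm\,\omega^{\mp d_i\theta_i}Q^{(i)}(\Omega^{\pm D_i}E^*)\,\widetilde Q^{(i)}(E^*).
\]
Consequently
\begin{equation}\label{eq:cross}
\omega^{-D_i\theta_i}\,Q^{(i)}(\Omega^{D_i}E^*)\,F(\Omega^{-d_i}E^*)=-\,Q^{(i)}(\Omega^{-D_i}E^*)\,F(\Omega^{d_i}E^*).
\end{equation}
Fix $j\in I$ with $j\sim i$. By (F2), the shifts $c$ with $(j,c)\in J_i$ form an arithmetic progression with $B_{ij}$ terms and step $2d_i$, centred at $0$. So the lists $c-d_i$ and $c+d_i$ agree, apart from the lowest term $-B_{ij}d_i=\overline C_{ij}/2$ of the first and the highest term $-\overline C_{ij}/2$ of the second. The common factors in \eqref{eq:cross} are non-zero by \eqref{eq:nonzero}, and we cancel them. Since $D_i=\overline C_{ii}/2$, what remains is \eqref{eq:bethe} with denominators cleared and with the total phase $\omega^{-D_i\theta_i}$.

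Finally, $\omega_{\sigma(j)}=\omega_j$ on $\wh_0$, so $\alpha_i=\sum_{j\in I}C_{ij}\omega_j$ there. Hence $-D_i\theta_i=Mh^\vee\sum_j\overline C_{ij}\beta_j$, and $\omega^{-D_i\theta_i}=\prod_j\Omega^{\overline C_{ij}\beta_j}$.
\end{proof}

\begin{remark}\label{rem:sign}
In the arXiv version of \cite{MRV2}, the statements corresponding to Proposition \ref{prop:QQ} and Theorem \ref{thm:bethe} have the opposite signs in the phases. The computation in the proof of Proposition 6.3 there agrees with our signs. As a check, take $\mf g=\mf{sl}_2$, $M=\frac12$, $\ell=0$ and $w=1$. Then $\Omega=\ee^{2\pi\ii/3}$, and $Q^{(1)}(E)$ is proportional to $\mathrm{Ai}(-E)$. The identity $\mathrm{Ai}(z)+\Omega\,\mathrm{Ai}(\Omega z)+\Omega^{-1}\mathrm{Ai}(\Omega^{-1}z)=0$ gives \eqref{eq:bethe} with the phase $\Omega^{-1}$, in agreement with $\beta_1=-\frac12$.

The excluded case $\mf g=\mf{sl}_2$, $M=1$ is the radial harmonic oscillator. There $\Omega=\Omega^{-1}=-1$, so at an eigenvalue $E^*$ equation \eqref{eq:bethe} would reduce to $\ee^{2\pi\ii\beta_1}=-1$. This fails for generic $\ell$, with either sign of $\beta_1$.
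\end{remark}

\end{document}
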